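\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\Gu}{G^{\rm up}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\trop}{\mathrm{trop}}
\newcommand{\fp}{\mathfrak{p}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

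\title[Richardson varieties and polyhedral realizations]{Newton-Okounkov convex bodies of Richardson varieties and polyhedral realizations for arbitrary divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fujita and Naito identified a Newton-Okounkov convex body of a Schubert variety, for the line bundle of a dominant weight, with the polyhedral realization of a Demazure crystal. We extend their theorem to every Weil divisor on every Richardson variety, and to every line bundle on its standard resolution. The upper global basis yields one basis that is compatible with all these divisors. Its highest terms are computed by Kashiwara operators and Saito reflections, and its orders along the boundary by explicit Laurent polynomials coming from the Langlands dual group. In particular, all these convex bodies are rational polytopes given by explicit inequalities.
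\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A valuation with one-dimensional leaves attaches a semigroup and a convex body to each divisor on a projective variety (\cite{KK}, \cite{LM}). A finitely generated semigroup leads to a toric degeneration (\cite{A}, \cite{HK}). One would therefore like to know inequalities for this Newton-Okounkov convex body, together with a basis of sections that realizes the values.

For Schubert varieties, both come from crystal bases. Kaveh \cite{Kav} obtained the string polytopes in this way, and Fujita-Naito \cite{FN} obtained the Nakashima-Zelevinsky polyhedral realizations. Fujita-Oya extended these results to lowest term valuations \cite{FO1} and to all cluster seeds \cite{FO2}. These theorems concern the line bundles $\cL_\lambda$ of dominant weights. If one restricts the resulting degenerations to a Richardson variety, the limit is in general reducible (\cite{MG}, \cite{F}); irreducible limits for special families are given in \cite{BCM}. In this paper we extend the main theorem of \cite{FN} to all Richardson varieties and, at the same time, to all divisors.

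Let $G$ be a connected, simply-connected semisimple group over $\C$, and take $v\le w$ in the Weyl group. Let $X=X_w\cap X^v\subset G/B$ be the Richardson variety and $X^\circ$ the open Richardson variety. A reduced word $\bi=(i_r,\dots,i_1)$ for $w$ gives the Marsh-Rietsch coordinates $t_k$ on $X$, indexed by a set $J\subset\{1,\dots,r\}$ of size $\dim X$. Let $\val_\bi$ be the highest term valuation in these coordinates. Together with a reduced word for $v^{-1}w_0$, the word $\bi$ also gives a resolution $Z\to X$, which is a brick manifold. We call the components of $Z\setminus X^\circ$ and of $X\setminus X^\circ$ boundary divisors; the latter are images of some of the former. Every divisor on $X$ or $Z$ is linearly equivalent to a combination of boundary divisors.

On the side of crystals, we define a subset $\B^v_w(\lambda)\subset\B(\lambda)$ and an embedding $\Psi^v_\bi:\B^v_w(\lambda)\hookrightarrow\Z^J$. For regular $\lambda$, this subset is the intersection of a Demazure crystal with an opposite Demazure crystal. For $v=e$, the embedding is the Kashiwara embedding. We also attach to each boundary divisor $E$ a Laurent polynomial $\zeta_E$, computed by the short recursion \eqref{rec1}, \eqref{rec2} in the Langlands dual group. We write $\zeta_E^\trop(\ba)$ for the minimum of $\mathbf{d}\cdot\ba$ over the exponents $\mathbf{d}$ of $\zeta_E$. Let $\Gu_\lambda(b)$ denote the upper global basis of $H^0(G/B,\cL_\lambda)$, and $\tau_{v\lambda}$ the extremal section attached to $v$. Our main result is the following.

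\begin{theorem}
The ring $\C[X^\circ]$ has a basis $\{\Theta_\ba\mid\ba\in\Z^J\}$, consisting of restrictions of the functions $\Gu_\lambda(b)/\tau_{v\lambda}$ multiplied by units, with the following properties.
\begin{enumerate}
\item $-\val_\bi(\Theta_\ba)=\ba$. For dominant $\lambda$ and $b\in\B^v_w(\lambda)$, the restriction of $\Gu_\lambda(b)/\tau_{v\lambda}$ is $\pm\Theta_{\Psi^v_\bi(b)}$.
\item For every boundary divisor $E$,
\[\ord_E\Bigl(\sum\kappa_\ba\Theta_\ba\Bigr)=\min\{\zeta_E^\trop(\ba)\mid\kappa_\ba\ne0\}.\]
\item Let $Y$ be $X$ or $Z$, and let $D=\sum n_EE$ be any integral combination of the boundary divisors of $Y$. The Newton-Okounkov convex body of $D$ is the negative of the rational polytope
\[\Delta_\bi(D)=\{\ba\in\R^J\mid\zeta_E^\trop(\ba)+n_E\ge0\text{ for all }E\},\]
and the $\Theta_\ba$ with $\ba\in\Delta_\bi(D)\cap\Z^J$ form a basis of $H^0(Y,\cO(D))$.
\end{enumerate}
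\end{theorem}

The main theorem of \cite{FN} is the case where $v=e$ and $D$ is the divisor of $\tau_\lambda$ for a dominant $\lambda$. In our theorem $D$ need not be nef or Cartier, and no ampleness condition is imposed on the word. In Section 5 we give examples and deduce the following.

\begin{corollary}
The Newton-Okounkov convex bodies of all boundary-supported divisors on $Y$ are the slices of one explicit rational polyhedral cone, and all their semigroups are finitely generated and saturated. The anticanonical body of $X$ is polar dual to a lattice polytope.
\end{corollary}

Let us compare the theorem with related work. Descriptions of Newton-Okounkov convex bodies by a tropicalized potential are due to Rietsch-Williams for Grassmannians and their Schubert varieties (\cite{RW1}, \cite{RW2}). Open Richardson varieties carry cluster structures (\cite{CGGLSS}, \cite{GLSS}). The general theory of \cite{GHKK} and \cite{CMMM} provides theta bases for boundary-supported divisors on compactified cluster varieties, and Casals \cite[Theorem 4.14]{C} studies the boundary divisors of brick manifolds in this framework. We expect the $\zeta_E$ to be the corresponding theta functions. Our theorem concerns the upper global basis and its crystal, which in general is a different basis, and the proof uses no cluster theory. For bases of $\C[X^\circ]$ coming from categorification, see \cite{KKOP} and \cite{Bi}.

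Two methods in the proof are borrowed. Lemma \ref{kashiwara} adapts Kashiwara's argument for Demazure modules \cite{Kas2}. Subsection 2.3 follows the geometric lifting of \cite{BZ} and \cite{BK}, with tropical inequalities read as integrality conditions as in \cite{GS}. We do not treat Kac-Moody groups, or brick manifolds other than the resolutions $Z$.

\section{Polyhedral realizations of crystal bases}

\subsection{Crystal bases and global bases}

Fix $G\supset B\supset T$. Let $U\subset B$ and $U^-$ be the opposite maximal unipotent subgroups, $E_i,F_i,h_i$ $(i\in I)$ the Chevalley generators, $P\supset P_+$ the sets of integral and dominant weights, and $\rho$ the sum of the fundamental weights $\varpi_i$. We write $\lambda_i=\langle\lambda,h_i\rangle$. Put $\bar s_i=\exp(-E_i)\exp(F_i)\exp(-E_i)$, and define $\bar y$ for $y\in W$ by means of a reduced word. We identify $H^0(G/B,\cL_\lambda)$ with $V(\lambda)^*$, and fix a highest weight vector $\eta_\lambda\in V(\lambda)$. Let $\tau_\lambda$ be the lowest weight section with $\langle\tau_\lambda,\eta_\lambda\rangle=1$, and put $\tau_{y\lambda}=\bar y\tau_\lambda$.

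Our notation for crystals is that of \cite{FN}, except that we regard $\B(\lambda)$ as a subset of $\B(\infty)$. The upper global bases at $q=1$ are $\Gu(b)\in\C[U^-]$ and $\Gu_\lambda(b)\in V(\lambda)^*$. We use the following facts.
\begin{enumerate}
\item[(G1)] $\B(\lambda)=\{b\mid\varepsilon_i^*(b)\le\lambda_i\text{ for all }i\}$, and $\Gu(b)(u)=\langle\Gu_\lambda(b),u\eta_\lambda\rangle$ for $b\in\B(\lambda)$ (\cite[Lemmas 2.16, 4.5]{FN}).
\item[(G2)] If $n=\varepsilon_i^*(b)$, then $\Gu(b)(u\exp(tF_i))$ equals $t^n\Gu((\tilde e_i^*)^nb)(u)$ plus terms of lower degree in $t$ (\cite[Lemma 4.6]{FN}).
\item[(G3)] The sections vanishing on the Schubert variety $X_w$ are spanned by the $\Gu_\lambda(b)$ with $b\notin\B_w(\lambda)$ (\cite{Kas2}). The element $\bar w_0$ permutes the $\Gu_\lambda(b)$ up to sign (\cite[Proposition 21.1.2]{L1}).
\item[(G4)] The Saito reflection $\sigma_i(b)=(\tilde f_i^*)^{\varphi_i(b)}\tilde e_i^{\varepsilon_i(b)}b$ is a bijection from $\{\varepsilon_i^*=0\}$ onto $\{\varepsilon_i=0\}$ (\cite[Corollary 3.4.8]{S}). If $\varepsilon_i^*(b)=0$, then
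\[\Gu(b)(\bar s_iu\bar s_i^{-1})=\pm\Gu(\sigma_ib)(u)\qquad(u\in U^-\cap\bar s_i^{-1}U^-\bar s_i).\]
This is the specialization at $q=1$ of \cite[Theorem 1.2]{L3}.
\end{enumerate}

\begin{lem}\label{kashiwara}
Let $(i_r,\dots,i_1)$ be a word, $1\le k\le r$, and $n\ge1$. The span in $U(\mathfrak u^-)$ of the monomials $F_{i_r}^{a_r}\cdots F_{i_1}^{a_1}$ with $a_k<n$ is spanned by a subset of the lower global basis.
\end{lem}

\begin{proof}
We work in $U_q^-$, with its lower global basis $G_q(b)$ and Kashiwara's twisted derivations $e_i'$. By \cite[Section 3 and Theorem 7]{Kas1}, we have $U_q^-=\bigoplus_af_i^{(a)}\ker e_i'$. This decomposition is compatible with $L(\infty)$ and with every subspace stable under $f_i$ and $e_i'$, and $\tilde f_i$ raises $a$ by one. Moreover, $f_i^aU_q^-$ is spanned by the $G_q(b)$ with $\varepsilon_i(b)\ge a$. Let $\pi$ be the projection onto $\ker e_i'$.

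Let $M$ be an $e_i'$-stable subspace with basis $\{G_q(b)\mid b\in S\}$. Put $\widetilde M=\sum_af_i^aM$ and $S_0=\{b\in S\mid\varepsilon_i(b)=0\}$. Since $\widetilde M$ is stable under $f_i$ and $e_i'$, and $\pi(\widetilde M)=\pi(M)$, the elements $f_i^{(a)}\pi G_q(b)$ with $a\ge0$ and $b\in S_0$ form a basis of $\widetilde M$. They lie in $L(\infty)$ and reduce to $\tilde f_i^ab$ modulo $q$. We claim that
\begin{equation}\label{triangular}
f_i^{(a)}G_q(b)\in G_q(\tilde f_i^ab)+\sum_{a'>a,\ b'\in S_0}\Q[q,q^{-1}]\,G_q(\tilde f_i^{a'}b')\qquad(b\in S_0).
\end{equation}

Fix the weight and use descending induction on $a$. By induction, the $G_q(\tilde f_i^{a'}b')$ with $a'>a$ lie in $\widetilde M\cap f_i^{a+1}U_q^-$, and they span it by a dimension count. This space contains $f_i^{(a)}(G_q(b)-\pi G_q(b))$. Hence every other coefficient of $f_i^{(a)}G_q(b)$ in the global basis is regular at $q=0$, with value $1$ for $\tilde f_i^ab$ and $0$ otherwise. These coefficients are bar-invariant Laurent polynomials, so they are constant. This proves \eqref{triangular}.

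Thus $\widetilde M$ is spanned by global basis elements. By \eqref{triangular}, their specializations at $q=1$ span $\sum_aF_i^aM_1$, where $M_1$ is the span of the specializations of the $G_q(b)$, $b\in S$. Applying $*$ gives the same statement for multiplication on the right.

Now start with the span of the $f_{i_k}^{(a)}$, $a<n$, and multiply by the powers of the remaining letters, one letter at a time. Each intermediate space is spanned by a set of monomials that is closed under deleting letters. It is therefore stable under all $e_i'$ and all $*\circ e_i'\circ*$, and the argument above applies.
\end{proof}

\subsection{Kashiwara embeddings for pairs of Weyl group elements}

For a word $\bj=(j_1,\dots,j_m)$ and $b\in\B(\infty)$, put $b_{(0)}=b$ and
\[n_l=\varepsilon^*_{j_l}(b_{(l-1)}),\qquad b_{(l)}=\sigma_{j_l}(\tilde e^*_{j_l})^{n_l}b_{(l-1)},\qquad L_\bj(b)=(n_1,\dots,n_m).\]
If $\bj$ is a reduced word for $w_0$, then $L_\bj(b)$ is the Lusztig datum of $b^*$ (\cite{S}, \cite{L3}). For $v\in W$, set $\hat v=v^{-1}w_0$, and let $\bj$ be a reduced word for $\hat v$. The set
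\[\B[v]=\{c\in\B(\infty)\mid c_{(m)}=b_\infty\}\]
does not depend on $\bj$, and $L_\bj:\B[v]\to\Z_{\ge0}^m$ is a bijection. We have $\B[e]=\B(\infty)$. If $vs_i>v$, we may take $j_1=i$, and we get a bijection
\begin{equation}\label{split}
\B[v]\to\Z_{\ge0}\times\B[vs_i],\qquad c\mapsto\bigl(\varepsilon_i^*(c),\ \sigma_i(\tilde e_i^*)^{\varepsilon_i^*(c)}c\bigr).
\end{equation}

Let $\boldsymbol\iota=(\iota_1,\dots,\iota_\ell)$ be a reduced word for $v$. For $\lambda\in P_+$, put
\[\B^v(\lambda)=\{b\in\B(\lambda)\mid L_{\boldsymbol\iota}(b)=(\lambda_{\iota_1},\dots,\lambda_{\iota_\ell})\},\qquad R_v(b)=b_{(\ell)}\in\B[v].\]
The map $R_v$ is injective on $\B^v(\lambda)$. Lemma \ref{restriction} will show that neither depends on $\boldsymbol\iota$, and that $\B^v(\lambda)$ is the opposite Demazure crystal.

From now on, fix $v\le w$, a reduced word $\bi=(i_r,\dots,i_1)$ for $w=s_{i_r}\cdots s_{i_1}$, and a reduced word $\bj$ for $\hat v=s_{j_1}\cdots s_{j_m}$. Put
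\[v_0=v,\qquad v_k=\min\{v_{k-1},v_{k-1}s_{i_k}\},\qquad J=\{k\mid v_k=v_{k-1}\}.\]
Then $v_ks_{i_k}>v_k$ for all $k$, $v_r=e$, and $|J|=\ell(w)-\ell(v)$. This is the positive subexpression of \cite[Lemma 3.5]{MR}.

\begin{defi}\label{embedding}
For $c=c_0\in\B[v]$, define $c_k\in\B[v_k]$ for $k=1,\dots,r$ by
\[c_k=\begin{cases}(\tilde e_{i_k}^*)^{a_k}c_{k-1},\ \text{where }a_k=\varepsilon^*_{i_k}(c_{k-1}),&\text{if }k\in J,\\ \sigma_{i_k}^{-1}c_{k-1}&\text{if }k\notin J.\end{cases}\]
This makes sense by \eqref{split}. Put $\B^v_w=\{c\mid c_r=b_\infty\}$, and define the injection $\Psi^v_\bi:\B^v_w\to\Z^J$ by $\Psi^v_\bi(c)=(a_k)_{k\in J}$. Finally, put
\[\B^v_w(\lambda)=\{b\in\B^v(\lambda)\mid R_v(b)\in\B^v_w\},\qquad\Psi^v_\bi(b)=\Psi^v_\bi(R_v(b)).\]
\end{defi}

For $v=e$, this is the Kashiwara embedding of the Demazure crystal (\cite[Propositions 2.11, 2.13]{FN}).

\subsection{Polyhedral realizations}

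Let $\check G\supset\check B\supset\check U$ be the Langlands dual group, split over $\Q$. Its simple roots are the $h_i$, and $\mu\in P$ is a cocharacter $t\mapsto t^\mu$. Let $\mathsf x_i(p),\mathsf y_i(p),\mathsf h_i(p),\mathsf b_i(p)$ be the images of
\[\begin{pmatrix}1&p\\0&1\end{pmatrix},\quad\begin{pmatrix}1&0\\p&1\end{pmatrix},\quad\begin{pmatrix}p&0\\0&p^{-1}\end{pmatrix},\quad\begin{pmatrix}p&-1\\1&0\end{pmatrix}\]
under the $i$-th homomorphism $SL_2\to\check G$. Let $\chi_i$ be the additive character of $\check U$ with $\chi_i(\mathsf x_j(p))=\delta_{ij}p$. Matrix multiplication gives
\begin{gather}
\mathsf y_i(\theta)=\mathsf b_i(\theta^{-1})\mathsf h_i(\theta)\mathsf x_i(\theta^{-1}),\qquad\mathsf b_i(\theta+p)^{-1}\mathsf b_i(\theta)=\mathsf y_i(p),\label{sl2a}\\
\mathsf x_i(p)\mathsf y_i(\theta)=\mathsf y_i(\theta/\delta)\mathsf h_i(\delta)\mathsf x_i(p/\delta),\qquad\delta=1+p\theta.\label{sl2b}
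\end{gather}
Since $\mathsf b_i(p)$ normalizes $\ker\chi_i$, we also have
\begin{equation}\label{push}
\mathsf b_i(\chi_i(u)+p)^{-1}\,u\,\mathsf b_i(p)\in\check U\qquad(u\in\check U).
\end{equation}
A point of the Bruhat cell of $\hat v$ is uniquely of the form $\F=\mathsf b_{j_1}(\xi_1)\cdots\mathsf b_{j_m}(\xi_m)\check B$. We call the $\xi_l=\xi_l(\F)$ its \emph{cell coordinates}. By \eqref{push}, $\xi_1(u\hat v\check B)=\chi_{j_1}(u)$.

Take variables $p_k$ for $k\in J$, and put $\mathsf z_k=\mathsf b_{i_k}(p_k)\mathsf x_{i_k}(p_k^{-1})$, which is lower triangular. For $k\notin J$, put $p_k=0$ and $\mathsf z_k=\mathsf b_{i_k}(0)$. Starting from $u_r=1$, define
\begin{equation}\label{rec1}
\zeta_k=\chi_{i_k}(u_k)+p_k,\qquad u_{k-1}=\mathsf b_{i_k}(\zeta_k)^{-1}u_k\mathsf z_k\qquad(k=r,\dots,1).
\end{equation}
Then, starting from $u'_0=u_0$, define
\begin{equation}\label{rec2}
\zeta'_l=\chi_{j_l}(u'_{l-1}),\qquad u'_l=\mathsf b_{j_l}(\zeta'_l)^{-1}u'_{l-1}\mathsf b_{j_l}(0)\qquad(l=1,\dots,m).
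\end{equation}
By \eqref{push}, all $u_k,u'_l$ lie in $\check U$, and $\zeta_k,\zeta'_l\in\Q[p_k^{\pm1}\mid k\in J]$. By construction,
\[\mathsf z_r\cdots\mathsf z_1=\mathsf b_{i_r}(\zeta_r)\cdots\mathsf b_{i_1}(\zeta_1)u_0,\qquad\zeta'_l=\xi_l(u_0\hat v\check B).\]
For a Laurent polynomial $\zeta$, let $\zeta^\trop(\ba)$ be the minimum of $\mathbf d\cdot\ba$ over its exponents $\mathbf d$, with $0^\trop=+\infty$.

Consider the positive coroots $\gamma_k=s_{i_1}\cdots s_{i_{k-1}}h_{i_k}$ and $\gamma'_l=s_{j_1}\cdots s_{j_{l-1}}h_{j_l}$, and put $\gamma(\mu)=(\langle\mu,\gamma_k\rangle)_{k\in J}$. We have $\xi_l(t^\mu\F)=t^{\langle\mu,\gamma'_l\rangle}\xi_l(\F)$. The substitution $p_k\mapsto t^{\langle\mu,\gamma_k\rangle}p_k$ replaces $\mathsf z_r\cdots\mathsf z_1$ by $t^{-w\mu}\mathsf z_r\cdots\mathsf z_1t^\mu$, and hence replaces $u_0$ by $t^{-\mu}u_0t^\mu$. Therefore
\begin{equation}\label{homog}
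\zeta_k^\trop(\ba+\gamma(\mu))=\zeta_k^\trop(\ba)+\langle\mu,\gamma_k\rangle,\qquad(\zeta'_l)^\trop(\ba+\gamma(\mu))=(\zeta'_l)^\trop(\ba)-\langle\mu,\gamma'_l\rangle.
\end{equation}

Let $K=\R(\epsilon)$, with the order of vanishing $\ord_\epsilon$ at $0$ and the valuation ring $\cO$. Call an element of $K$ \emph{positive} if it is positive for small $\epsilon>0$. The order of a sum of positive elements is the minimum of their orders. We say that a flag $\F$ \emph{represents} $c\in\B[v]$ if
\[\F=\mathsf y_{j_1}(\theta_1)\cdots\mathsf y_{j_m}(\theta_m)\check B\quad\text{with all }\theta_l\text{ positive and }(\ord_\epsilon\theta_l)_l=L_\bj(c).\]
This notion does not depend on $\bj$. Indeed, the changes of the parameters $\theta_l$ under braid moves are subtraction-free, and they tropicalize to the changes of Lusztig data (\cite[Theorem 5.2]{BZ}). By \eqref{sl2b}, if $\theta$ is a positive unit of $\cO$, then $\mathsf h_i(\theta)\mathsf x_i(\theta^{-1})\F$ represents the same element as $\F$.

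Fix positive reals $\kappa_k$ $(k\in J)$ that are algebraically independent over $\Q$. Given $\ba\in\Z^J$, we specialize $p_k=\kappa_k\epsilon^{a_k}$. Then $\ord_\epsilon\zeta=\zeta^\trop(\ba)$ for every Laurent polynomial $\zeta$ over $\Q$.

\begin{prop}\label{cone}
We have
\[\Psi^v_\bi(\B^v_w)=\{\ba\in\Z^J\mid\zeta_k^\trop(\ba)\ge0\text{ for }1\le k\le r\}.\]
If $\ba=\Psi^v_\bi(c)$, then $d\,u_0\hat v\check B$ represents $c$ for some $d\in\check U(\cO)$.
\end{prop}

\begin{proof}
Fix $\ba$, and try to run Definition \ref{embedding} backwards from $c_r=b_\infty$. Given $c_k$, the element $c_{k-1}$ exists if and only if $\varepsilon^*_{i_k}(c_k)=0$ and, when $k\in J$, also $a_k\ge0$. It then equals $(\tilde f^*_{i_k})^{a_k}c_k$ if $k\in J$, and $\sigma_{i_k}c_k$ otherwise.

We show by descending induction that $c_k$ exists if and only if $\zeta_r,\dots,\zeta_{k+1}\in\cO$, and that in this case $\F_k=d_ku_k\hat v_k\check B$ represents $c_k$ for some $d_k\in\check U(\cO)$. For $k=r$, take the flag with all $\theta_l=1$.

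Suppose that the assertion holds for $k$ and that $c_k$ exists, and put $i=i_k$. Since $v_ks_i>v_k$, we can write $\F_k=\mathsf y_i(\theta)\F'$, where $\theta$ is positive of order $\varepsilon_i^*(c_k)\ge0$ and $\F'$ represents the second component of $c_k$ in \eqref{split}. By \eqref{sl2a}, $\chi_i(d_ku_k)=\theta^{-1}$. Hence
\[\zeta:=\zeta_k+\chi_i(d_k)=\theta^{-1}+p_k.\]
By positivity, $\zeta_k\in\cO$ if and only if $\theta^{-1}$ and $p_k$ both lie in $\cO$. This is exactly the condition for $c_{k-1}$ to exist.

Assume that it holds. Then $d_{k-1}=\mathsf b_i(\zeta)^{-1}d_k\mathsf b_i(\zeta_k)$ lies in $\check U(\cO)$ by \eqref{push}. We have $\mathsf z_k\hat v_{k-1}\check B=\hat v_k\check B$; for $k\in J$, this holds because $\mathsf z_k$ is lower triangular and $s_i\hat v_k<\hat v_k$. So \eqref{rec1} and \eqref{sl2a} give
\[\F_{k-1}=\mathsf b_i(\zeta)^{-1}\F_k=\mathsf y_i(p_k)\,\mathsf h_i(\theta)\mathsf x_i(\theta^{-1})\F'.\]
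Since $\theta$ is a positive unit, $\mathsf h_i(\theta)\mathsf x_i(\theta^{-1})\F'$ represents $\sigma_ic_k$. Thus $\F_{k-1}$ represents $c_{k-1}$ in both cases.
\end{proof}

Call a flag \emph{integral} if its cell coordinates lie in $\cO$. Equivalently, it lies in the $\check U(\cO)$-orbit of the torus-fixed point of its Bruhat cell.

\begin{lem}\label{integral}
Suppose that $\F$ represents $c\in\B[v]$, and let $\lambda\in P_+$. Then $c\in R_v(\B^v(\lambda))$ if and only if $\epsilon^\lambda\F$ is integral.
\end{lem}

\begin{proof}
The flag $\widehat\F=\mathsf y_{\iota_1}(\epsilon^{\lambda_{\iota_1}})\cdots\mathsf y_{\iota_\ell}(\epsilon^{\lambda_{\iota_\ell}})\F$ represents the element $b\in\B(\infty)$ with $L_{\boldsymbol\iota}(b)=(\lambda_{\iota_1},\dots,\lambda_{\iota_\ell})$ and $b_{(\ell)}=c$. We must decide whether $b\in\B(\lambda)$.

Write $\epsilon^\lambda\widehat\F=uw_0\check B$ with $u\in\check U(K)$. Using a reduced word that starts with $i$, we get $\ord_\epsilon\chi_i(u)=\lambda_i-\varepsilon_i^*(b)$ from \eqref{sl2a}. Lusztig's theorem $\check U^-_{>0}\check B=\check U_{>0}w_0\check B$ (\cite[Theorem 8.7]{L2}), applied for small real $\epsilon>0$, shows that $u$ is a product of factors $\mathsf x_i(\theta')$ with $\theta'\in K$ positive. Each $\chi_i(u)$ is the sum of the parameters with index $i$. So by (G1), $b\in\B(\lambda)$ if and only if $u\in\check U(\cO)$, that is, if and only if $\epsilon^\lambda\widehat\F$ is integral.

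Finally, $\epsilon^\lambda\widehat\F=\mathsf y_{\iota_1}(1)\cdots\mathsf y_{\iota_\ell}(1)\epsilon^\lambda\F$. Each factor $\mathsf y_i(1)=\mathsf b_i(1)\mathsf x_i(1)$ moves the flag into a larger cell, so it preserves both integrality and non-integrality.
\end{proof}

\section{Newton-Okounkov convex bodies of Richardson varieties}

\subsection{Richardson varieties and their boundary divisors}

Let $C_w=B\bar wB/B$ and $C^v=U^-\bar vB/B$, with closures $X_w$ and $X^v$. Put $X=X_w\cap X^v$ and $X^\circ=C_w\cap C^v$. The variety $X$ is irreducible and normal (\cite[Lemma 1]{BL}). The open set $\Omega_y=\bar yU^-B/B$ is the locus $\tau_{y\rho}\ne0$, and we have $C^v=X^v\cap\Omega_v$ and $C_w=X_w\cap\Omega_w$.

The Bott-Samelson variety $Z_\bi$ consists of the sequences $(\fp_r=eB,\fp_{r-1},\dots,\fp_0)$ in $G/B$ such that $\fp_k$ and $\fp_{k-1}$ have the same image in $G/P_{i_k}$, where $P_i$ is the minimal parabolic subgroup. It resolves $X_w$ through $\fp_0$. In the same way, the sequences $(\fp'_0,\dots,\fp'_m=\bar w_0B)$ of type $\bj$ form a resolution $Z'$ of $X^v$. It is the translate by $\bar w_0$ of $Z_{(j_m,\dots,j_1)}$. Let $o_k$ be the order along $\{\fp_k=\fp_{k-1}\}\subset Z_\bi$, and $o'_l$ the order along $\{\fp'_{l-1}=\fp'_l\}\subset Z'$.

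In the chart $\exp(z_rF_{i_r})\cdots\exp(z_1F_{i_1})$ of $Z_\bi$, the number $o_k$ is the order in $z_k$. The first identity of \eqref{sl2a}, used in $G$, gives
\begin{equation}\label{monomial}
\langle\tau_{w\mu},\exp(z_rF_{i_r})\cdots\exp(z_1F_{i_1})\eta_\mu\rangle=\prod_kz_k^{\langle\mu,\gamma_k\rangle}\qquad(\mu\in P_+).
\end{equation}
This remains true if some factors are replaced by $\bar s_{i_k}$ and the corresponding $z_k$ by $1$. In particular, $o_k(\tau_{w\mu})=\langle\mu,\gamma_k\rangle$, and by symmetry $o'_l(\tau_{v\mu})=\langle\mu,\gamma'_l\rangle$.

A section $\sigma\in V(\lambda)^*$ satisfies $o_k(\sigma)\ge n$ if and only if it annihilates the image in $V(\lambda)$ of the space in Lemma \ref{kashiwara}. Using also (G3) for $Z'$, we obtain
\begin{equation}\label{adapted}
o\Bigl(\sum\kappa_b\Gu_\lambda(b)\Bigr)=\min\{o(\Gu_\lambda(b))\mid\kappa_b\ne0\}\qquad\text{for }o=o_k\text{ and }o=o'_l.
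\end{equation}

Put $Z=Z_\bi\times_{G/B}Z'$, and let $D_k,D'_l\subset Z$ be the loci $\fp_k=\fp_{k-1}$ and $\fp'_{l-1}=\fp'_l$. The variety $Z$ is smooth, projective and irreducible, and $Z\to X$ is an isomorphism over $X^\circ$. The complement of $X^\circ$ is the union of the $D_k$ and $D'_l$, each of which is empty or a smooth prime divisor (see \cite{E}). The nonempty ones are the \emph{boundary divisors} of $Z$, and we put $\zeta_{D_k}=\zeta_k$ and $\zeta_{D'_l}=\zeta'_l$.

We have $D_k\ne\emptyset$ if and only if $\bi$ with $i_k$ deleted contains a reduced word for $v$. In that case $D_k$ meets the part of $Z$ over $C^v$. The symmetric statements hold for $D'_l$. The boundary divisors of $X$ are the birational images of those boundary divisors of $Z$ for which the deletion leaves a reduced word, and we denote them by the same symbols.

The action maps
\begin{equation}\label{product}
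(U\cap\bar vU^-\bar v^{-1})\times C^v\to\Omega_v,\qquad(U^-\cap\bar wU^-\bar w^{-1})\times C_w\to\Omega_w
\end{equation}
are isomorphisms. By equivariance, the part of $Z_\bi$ over $\Omega_v$ is the product of an affine space with the part of $Z$ over $C^v$, compatibly with the boundary. The same holds for $Z'$ over $\Omega_w$. This has the following consequences.
\begin{enumerate}
\item[(P1)] Let $D_k\ne\emptyset$. Then $o_k(\tau_{v\mu})=0$. If $\tilde f\in\C[X_w\cap\Omega_v]$ restricts to $f$ on $X_w\cap C^v$, then $o_k(\tilde f)\le\ord_{D_k}f$. Equality holds if $\tilde f$ is the pullback of $f$ by the projection.
\item[(P2)] Let $D'_l\ne\emptyset$. Then $o'_l(\tau_{w\mu})=0$. If $\tilde f\in\C[C^v\cap\Omega_w]$ restricts to $f$ on $X^\circ$, then $o'_l(\tilde f)\le\ord_{D'_l}f$. Equality holds if $\tilde f$ is the pullback of $f$ by the projection.
\end{enumerate}

It is known that $\C[X^\circ]$ is factorial, so every divisor on $X$ or $Z$ is linearly equivalent to one supported on the boundary. We recall the reason. Put $i=i_1$. If $1\notin J$, then $\fp_0\mapsto\fp_1$ identifies $X^\circ$ with the open Richardson variety of $(v_1,ws_i)$. If $1\in J$, then $X^\circ$ contains the product of that variety with $\C^\times$. The complement is empty or is the prime divisor $\{\fp_1\in C^{vs_i}\}$, which is the divisor of $(\tau_{v\varpi_i}/\tau_{ws_i\varpi_i})(\fp_1)$. Nagata's criterion and induction on $r$ finish the argument.

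\subsection{Highest term valuations}

Put $g(t)=g_r\cdots g_1$, where $g_k=\exp(t_kF_{i_k})$ for $k\in J$ and $g_k=\bar s_{i_k}$ for $k\notin J$. By \cite[Proposition 5.2]{MR}, $g(t)\in U^-\bar v$, and $t\mapsto g(t)B$ identifies $(\C^\times)^J$ with a dense open subset of $X^\circ$. Order the Laurent monomials lexicographically, with $t_k>t_{k'}$ for $k<k'$. Define $\val_\bi(f)=-\ba$ if the highest monomial of $f$ is $t^\ba$. For $v=e$, this is the valuation of \cite{FN}.

Let $Y$ be $X$ or $Z$, and let $D$ be an integral combination of the boundary divisors of $Y$. Then $H^0(Y,\cO(D))\subset\C[X^\circ]$. Put
\[S(Y,D)=\{(n,\val_\bi(f))\mid n>0,\ 0\ne f\in H^0(Y,\cO(nD))\}.\]
The \emph{Newton-Okounkov convex body} $\Delta(Y,D,\val_\bi)$ is the slice at $n=1$ of the closed cone generated by $S(Y,D)$.

For $\mu\in P_+$, put $e_\mu=\tau_{w\mu}/\tau_{v\mu}$. By \eqref{monomial}, it restricts to the unit $t^{\gamma(\mu)}$ of $\C[X^\circ]$. We use this formula to define $e_\mu$ on $X^\circ$ for all $\mu\in P$. Then
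\begin{equation}\label{units}
\ord_{D_k}e_\mu=\langle\mu,\gamma_k\rangle,\qquad\ord_{D'_l}e_\mu=-\langle\mu,\gamma'_l\rangle,\qquad\C[X^\circ]=\C[X_w\cap C^v][e_\rho^{-1}].
\end{equation}

\section{Main result}

\subsection{Statement of the main result}

\begin{thm}\label{main}
There is a basis $\{\Theta_\ba\mid\ba\in\Z^J\}$ of $\C[X^\circ]$ with the following properties.
\begin{enumerate}
\item The highest term of $\Theta_\ba$ is $t^\ba$, and $e_\mu\Theta_\ba=\Theta_{\ba+\gamma(\mu)}$ for all $\mu\in P$. For $\lambda\in P_+$ and $b\in\B(\lambda)$, the restriction of $\Gu_\lambda(b)/\tau_{v\lambda}$ to $X^\circ$ is $\pm\Theta_{\Psi^v_\bi(b)}$ if $b\in\B^v_w(\lambda)$, and is zero otherwise. Every $\Theta_\ba$ is such a restriction multiplied by some $\pm e_\mu$.
\item For every boundary divisor $E$ of $Z$, we have
\[\ord_E\Bigl(\sum\kappa_\ba\Theta_\ba\Bigr)=\min\{\zeta_E^\trop(\ba)\mid\kappa_\ba\ne0\}.\]
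\end{enumerate}
\end{thm}

The proof occupies the next two subsections.

\begin{cor}\label{bodies}
Let $Y$ be $X$ or $Z$, and let $D=\sum n_EE$, where $E$ runs over the boundary divisors of $Y$ and $n_E\in\Z$. Put
\[\Delta_\bi(D)=\{\ba\in\R^J\mid\zeta_E^\trop(\ba)+n_E\ge0\text{ for all }E\}.\]
Then $\{\Theta_\ba\mid\ba\in\Delta_\bi(D)\cap\Z^J\}$ is a basis of $H^0(Y,\cO(D))$. The set $\Delta_\bi(D)$ is a rational polytope, possibly empty, and it equals $-\Delta(Y,D,\val_\bi)$.
\end{cor}

\begin{proof}
Since $Y$ is normal, the first assertion follows from Theorem \ref{main} (2). The $\Theta_\ba$ have distinct highest terms, so
\begin{equation}\label{semigroup}
S(Y,D)=\{(n,-\ba)\mid n>0,\ \ba\in n\Delta_\bi(D)\cap\Z^J\}.
\end{equation}
Every multiple of the rational polyhedron $\Delta_\bi(D)$ has finitely many lattice points, so the polyhedron is bounded. Its rational points are dense in it, which gives the last assertion.
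\end{proof}

For $\lambda\in P$, put $D(\lambda)=\sum_l\langle\lambda,\gamma'_l\rangle D'_l$. This divisor corresponds to $\cL_\lambda$, and for dominant $\lambda$ it is the divisor of $\tau_{v\lambda}$.

\begin{cor}\label{dominant}
For $\lambda\in P_+$, we have $\Psi^v_\bi(\B^v_w(\lambda))=\Delta_\bi(D(\lambda))\cap\Z^J$. If $\lambda$ is regular, then $\B^v_w(\lambda)=\B_w(\lambda)\cap\B^v(\lambda)$.
\end{cor}

\begin{proof}
The restriction $V(\lambda)^*\to H^0(X,\cL_\lambda)$ is surjective (\cite[Proposition 1]{BL}). So the first assertion follows from Theorem \ref{main} (1) and Corollary \ref{bodies}.

For regular $\lambda$, the restriction to $X_w\cup X^v$ is surjective as well (\cite[Lemma 5]{BL}), and the intersection $X_w\cap X^v$ is reduced. Hence a section vanishing on $X$ is the sum of a section vanishing on $X_w$ and one vanishing on $X^v$. Now apply (G3) and Lemma \ref{restriction} below.
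\end{proof}

For $v=e$, Theorem \ref{main} (1) and these corollaries contain Theorem 4.1 and Corollary 4.2 of \cite{FN}.

\subsection{Proof of Theorem \ref{main} (1)}

Put $U^-_v=U^-\cap\bar v^{-1}U^-\bar v$, so that $C^v=\bar vU^-_vB/B$. For $c\in\B[v]$, define $\phi^v_c\in\C[C^v]$ by
\[\phi^v_c(\bar vuB)=\Gu(c)(u)\qquad(u\in U^-_v).\]
We omit the superscript when $v$ is clear.

\begin{lem}\label{step}
Let $vs_i>v$, and let $c\in\B[v]$ correspond to $(n,c')$ under \eqref{split}. For $g\in U^-\bar v$,
\[\phi^v_c(g\exp(tF_i)B)=\pm t^n\phi^{vs_i}_{c'}(g\bar s_iB)+(\text{terms of lower degree in }t).\]
\end{lem}

\begin{proof}
Write $\bar v^{-1}g=uu_+$ with $u\in U^-_v$ and $u_+\in U\cap\bar v^{-1}U^-\bar v$. Since $vs_i>v$, the element $u_+$ lies in the unipotent radical of $P_i$, so it acts trivially on $P_i/B$. We can also write $u=\bar s_iu'\bar s_i^{-1}\exp(pF_i)$ with $u'\in U^-_{vs_i}$ and $p\in\C$. Then
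\[g\exp(tF_i)B=\bar v\,\bar s_iu'\bar s_i^{-1}\exp((p+t)F_i)B,\qquad g\bar s_iB=\bar v\bar s_iu'B.\]
Now apply (G2) and (G4).
\end{proof}

We use the coordinates $x_1,\dots,x_m$ on $C^v$ given by
\[\bar w_0\,\bar s_{j_m}^{-1}\exp(x_mF_{j_m})\cdots\bar s_{j_1}^{-1}\exp(x_1F_{j_1})B,\]
with the lexicographic order $x_1>\dots>x_m$. Lemma \ref{step} and induction on $m$ show that the highest term of $\phi_c$ is $\pm x^{L_\bj(c)}$. Hence the $\phi_c$ form a basis of $\C[C^v]$, and
\begin{equation}\label{occurs}
\phi_c\text{ occurs in the expansion of every function with highest monomial }x^{L_\bj(c)}.
\end{equation}

\begin{lem}\label{restriction}
For $b\in\B(\lambda)$, the restriction of $\Gu_\lambda(b)/\tau_{v\lambda}$ to $C^v$ is $\pm\phi_{R_v(b)}$ if $b\in\B^v(\lambda)$, and is zero otherwise.
\end{lem}

\begin{proof}
For $g\in U^-\bar v$, the value of this function at $gB$ is $\langle\Gu_\lambda(b),g\eta_\lambda\rangle$. The case $v=e$ is (G1). We pass from $v$ to $vs_i>v$. If the section vanishes on $X^v$, then it vanishes on $X^{vs_i}$.

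Otherwise the function is $\pm\phi^v_c$ with $c=R_v(b)$. The polynomial $\langle\Gu_\lambda(b),g\exp(tF_i)\eta_\lambda\rangle$ has degree at most $\lambda_i$ in $t$, and its coefficient of $t^{\lambda_i}$ is $\langle\Gu_\lambda(b),g\bar s_i\eta_\lambda\rangle$. By Lemma \ref{step}, we have $n\le\lambda_i$, and this coefficient is $\pm\phi^{vs_i}_{c'}(g\bar s_iB)$ if $n=\lambda_i$ and zero otherwise.
\end{proof}

Since $V(\lambda)^*\to H^0(X^v,\cL_\lambda)$ is surjective, it follows that
\begin{equation}\label{extends}
\phi_c\tau_{v\lambda}\text{ extends to a section on }X^v\iff c\in R_v(\B^v(\lambda)).
\end{equation}
For each $c$, this holds when $\lambda$ is a large multiple of $\rho$. It also follows that, on $X^v$, multiplication by $\tau_{v\mu}$ sends each nonzero $\Gu_\lambda(b)$ to some $\pm\Gu_{\lambda+\mu}(b')$. Translating by $\bar w_0$ and using (G3), we obtain for $\mu\in P_+$:
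\begin{equation}\label{permute}
\text{on }X_w,\text{ multiplication by }\tau_{w\mu}\text{ sends each nonzero }\Gu_\lambda(b)\text{ to some }\pm\Gu_{\lambda+\mu}(b').
\end{equation}

\begin{lem}\label{ideal}
The ideal of $X_w\cap C^v$ in $\C[C^v]$ is spanned by the $\phi_c$ that it contains.
\end{lem}

\begin{proof}
Pull back an element of the ideal to $\Omega_v$ by \eqref{product}. The result vanishes on $X_w\cap\Omega_v$, and it has the form $\sigma/\tau_{v\lambda}$ for a multiple $\lambda$ of $\rho$. By (G3), $\sigma$ is a combination of global basis elements vanishing on $X_w$. Restrict to $C^v$ and apply Lemma \ref{restriction}.
\end{proof}

\begin{prop}\label{highest}
If $c\in\B^v_w$, then $\phi_c(g(t)B)$ has highest term $\pm t^{\Psi^v_\bi(c)}$. If $c\in\B[v]\setminus\B^v_w$, then it is zero.
\end{prop}

\begin{proof}
We use induction on $r$. For $r=0$, the value is $\Gu(c)(1)=\delta_{c,b_\infty}$. Let $r>0$, and put $i=i_1$ and $g'=g_r\cdots g_2\in U^-\bar v_1$. If $1\notin J$, then Lemma \ref{step}, applied to $c_1\in\B[v_1]$, gives
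\begin{equation}\label{caseA}
\phi^v_c(g'\bar s_iB)=\pm\phi^{v_1}_{c_1}(g'B),
\end{equation}
and we are done by induction. If $1\in J$, then the same lemma, applied to $c$ and to $c_1$, gives
\begin{equation}\label{caseB}
\begin{aligned}
\phi_c(g'\exp(t_1F_i)B)&=\pm t_1^{a_1}\phi_{c_1}(g'B)+(\text{terms of lower degree in }t_1),\\
\phi_{c_1}(g'\exp(t_1F_i)B)&=\phi_{c_1}(g'B).
\end{aligned}
\end{equation}
If $c_r=b_\infty$, the first formula and induction finish the proof.

Otherwise, induction and the second formula show that $\phi_{c_1}$ vanishes on $X_w\cap C^v$. Use coordinates $x_l$ for a reduced word of $\hat v$ that starts with $i$. By \eqref{occurs}, $\phi_c$ occurs in $x_1^{a_1}\phi_{c_1}$, which lies in the ideal of $X_w\cap C^v$. By Lemma \ref{ideal}, so does $\phi_c$.
\end{proof}

Thus the $\phi_c$ with $c\in\B^v_w$ restrict to a basis of $\C[X_w\cap C^v]$. By Lemma \ref{restriction} and \eqref{permute}, multiplication by $e_\mu$ with $\mu\in P_+$ maps this basis into itself up to sign. Comparing highest terms, we see that it adds $\gamma(\mu)$ to $\Psi^v_\bi(c)$.

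Let $\ba\in\Z^J$. By Proposition \ref{cone} and \eqref{homog}, for all large $n$ there is $c(n)\in\B^v_w$ with
\[\Psi^v_\bi(c(n))=\ba+\gamma(n\rho).\]
Define $\Theta_\ba$ to be the restriction of $\pm\phi_{c(n)}/e_{n\rho}$, with the sign that makes its highest coefficient $1$. It does not depend on $n$. These functions have distinct highest terms, and they span $\C[X^\circ]$ by \eqref{units}. Together with Lemma \ref{restriction} and Proposition \ref{highest}, this proves part (1).

\subsection{Proof of Theorem \ref{main} (2)}

We treat the two families of boundary divisors separately.

\begin{prop}\label{first}
Theorem \ref{main} (2) holds for $E=D_k$.
\end{prop}

\begin{proof}
\emph{Step 1: the order of a sum is the minimum of the orders.} Let $f=\sum\kappa_\ba\Theta_\ba$. After multiplying by a unit, we may assume that $f\in\C[X_w\cap C^v]$. Write its pullback to $X_w\cap\Omega_v$ as $\sigma/\tau_{v\lambda}$, with $\sigma\in V(\lambda)^*$. By (P1) and \eqref{adapted}, every $\Gu_\lambda(b)$ occurring in $\sigma$ satisfies $o_k(\Gu_\lambda(b))\ge\ord_{D_k}f$. Restrict to $X^\circ$ and use part (1) and (P1). We get $\ord_{D_k}\Theta_\ba\ge\ord_{D_k}f$ whenever $\kappa_\ba\ne0$, as required.

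It remains to prove that $\ord_{D_k}\Theta_\ba=\zeta_k^\trop(\ba)$. We use induction on $k$, for all $v$ and $\bi$ simultaneously. Put $i=i_1$.

\emph{Step 2: the case $k=1$.} The function $\Theta_{\ba+\gamma(\mu)}$ is regular on the normal variety $X_w\cap C^v$ if and only if $\ba+\gamma(\mu)\in\Psi^v_\bi(\B^v_w)$. By \eqref{units}, \eqref{homog} and Proposition \ref{cone}, the following two conditions on $\mu\in P$ are therefore equivalent:
\begin{gather*}
\ord_{D_{k'}}\Theta_\ba+\langle\mu,\gamma_{k'}\rangle\ge0\ \text{ for all }k'\text{ with }D_{k'}\ne\emptyset,\\
\zeta_{k'}^\trop(\ba)+\langle\mu,\gamma_{k'}\rangle\ge0\ \text{ for all }k'.
\end{gather*}
We have $\gamma_1=h_i$, and the other $\gamma_{k'}$ are positive coroots different from $h_i$. Let $\mu_i$ be any integer, and take the other $\mu_j$ very large. Then only the inequalities with $k'=1$ matter, and we obtain $\ord_{D_1}\Theta_\ba=\zeta_1^\trop(\ba)$.

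\emph{Step 3: the case $k\ge2$.} By \eqref{homog} and \eqref{units}, we may assume that $\ba=\Psi^v_\bi(c)$. Let $\bar Z$ be the resolution attached to $v_1$ and $(i_r,\dots,i_2)$, and let $\bar D$ be its divisor $\fp_k=\fp_{k-1}$. This divisor is nonempty, because a word that ends in $i$ and contains a reduced word for $v$ still contains one for $v_1$ after its last letter is removed. Since $\zeta_k$ is also computed by the shorter word, induction gives $\ord_{\bar D}\phi^{v_1}_{c_1}=\zeta_k^\trop(\ba)$.

On the part of $\bar Z$ over $C^{v_1}$, write $\fp_1=gB$ with $g\in U^-\bar v_1$. Append $\fp_0=g\bar s_iB$ if $1\notin J$, and $\fp_0=g\exp(t_1F_i)B$ if $1\in J$. By the proof of Lemma \ref{step}, $\fp_0$ does not depend on the choice of $g$. This embeds that part of $\bar Z$, or its product with $\C$, as an open subset of $Z$, and $D_k$ pulls back to $\bar D$, or to $\bar D\times\C$. If $1\notin J$, we conclude by \eqref{caseA}.

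If $1\in J$, then \eqref{caseB} gives
\[\ord_{D_k}\phi_c\le\ord_{\bar D}\phi_{c_1}=\ord_{D_k}\phi_{c_1}.\]
On the other hand, $\phi_c$ occurs in $x_1^{a_1}\phi_{c_1}$ as in the proof of Proposition \ref{highest}, and $x_1$ is regular on $C^v$. Step 1 now gives the opposite inequality.
\end{proof}

For the second family we first work on $X^v$. By \eqref{adapted} and Lemma \ref{restriction},
\begin{equation}\label{adapted2}
o'_l\Bigl(\sum\kappa_c\phi_c\Bigr)=\min\{o'_l(\phi_c)\mid\kappa_c\ne0\}.
\end{equation}

\begin{lem}\label{opposite}
If $\F$ represents $c\in\B[v]$, then $o'_l(\phi_c)=\ord_\epsilon\xi_l(\F)$ for $1\le l\le m$.
\end{lem}

\begin{proof}
We first take $l=m$. Let $\mu\in P_+$. The section $\tau_{w_0\mu}$ is a global basis element up to sign, and it does not vanish at $\bar w_0B$. Lemma \ref{restriction}, applied to $w_0$ and to $v$, shows that $\tau_{w_0\mu}/\tau_{v\mu}$ has highest monomial $\prod_lx_l^{\mu_{j_l}}$ on $C^v$. By \eqref{permute} for $w=w_0$, we get
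\[(\tau_{w_0\mu}/\tau_{v\mu})\phi_c=\pm\phi_{c'},\qquad L_\bj(c')=L_\bj(c)+(\mu_{j_1},\dots,\mu_{j_m}).\]
The flag $\epsilon^{-\mu}\F$ represents $c'$. Also, $o'_l(\phi_{c'})=o'_l(\phi_c)-\langle\mu,\gamma'_l\rangle$, since $\tau_{w_0\mu}$ does not vanish at the point of $Z'$ where all $\fp'_l$ coincide.

Write an arbitrary $\nu\in P$ as $\lambda-\mu$ with $\lambda,\mu\in P_+$. Apply \eqref{extends} and Lemma \ref{integral} to $c'$. As $X^v$ is normal, we find that
\[o'_l(\phi_c)+\langle\nu,\gamma'_l\rangle\ge0\ \text{ for all }l\iff\ord_\epsilon\xi_l(\F)+\langle\nu,\gamma'_l\rangle\ge0\ \text{ for all }l.\]
Put $y=s_{j_1}\cdots s_{j_{m-1}}$. Then $y^{-1}\gamma'_m=h_{j_m}$, while for $l<m$ the coroot $y^{-1}\gamma'_l$ is negative and different from $-h_{j_m}$. So we may choose $\nu$ such that $\langle\nu,\gamma'_m\rangle$ is any given integer and the other $\langle\nu,\gamma'_l\rangle$ are very large. This proves the case $l=m$.

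For $l<m$ we use induction on $m$. Let $v'=w_0y^{-1}$, so that $\hat v'=y$. Let $\bar c\in\B[v']$ have the datum $(n_1,\dots,n_{m-1})$, where $L_\bj(c)=(n_1,\dots,n_m)$. Dropping the last factor of $\F$ gives a flag that represents $\bar c$ and has the same first $m-1$ cell coordinates. So it suffices to show that $o'_l(\phi^v_c)=o'_l(\phi^{v'}_{\bar c})$.

We have $\C[C^v]=\C[C^{v'}][x_m]$. The open subset $\fp'_{m-1}\ne\fp'_m$ of $Z'$ is the product of the $x_m$-line with the corresponding resolution of $X^{v'}$. Hence $o'_l$ of a polynomial in $x_m$ is the minimum of $o'_l$ over its coefficients. By \eqref{occurs}, $\phi^{v'}_{\bar c}$ occurs in the coefficient of $x_m^{n_m}$ in $\phi^v_c$, and $\phi^v_c$ occurs in $x_m^{n_m}\phi^{v'}_{\bar c}$. The two required inequalities follow from \eqref{adapted2}.
\end{proof}

\begin{prop}\label{second}
Theorem \ref{main} (2) holds for $E=D'_l$.
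\end{prop}

\begin{proof}
Fix $\ba\in\Z^J$, and let $u_0$ be specialized according to $\ba$. For large $n$, the function $\widetilde\Theta_{\ba,n}=\phi_{c(n)}/e_{n\rho}$ is regular on $C^v\cap\Omega_w$ and restricts to $\pm\Theta_\ba$. By Proposition \ref{cone}, applied to $\ba+\gamma(n\rho)$, the element $c(n)$ is represented by
\[\F_n=d_n\,\epsilon^{-n\rho}u_0\epsilon^{n\rho}\,\hat v\check B\]
for some $d_n\in\check U(\cO)$. Lemma \ref{opposite} and (P2) give
\[o'_l(\widetilde\Theta_{\ba,n})=\ord_\epsilon\xi_l(\F_n)+\langle n\rho,\gamma'_l\rangle=\ord_\epsilon\xi_l\bigl((\epsilon^{n\rho}d_n\epsilon^{-n\rho})\,u_0\hat v\check B\bigr).\]
The element in the inner parentheses is congruent to $1$ modulo $\epsilon^n$, and $\xi_l$ depends polynomially on it. Since $\xi_l(u_0\hat v\check B)=\zeta'_l$, we conclude that
\begin{equation}\label{limit}
\lim_{n\to\infty}o'_l(\widetilde\Theta_{\ba,n})=(\zeta'_l)^\trop(\ba).
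\end{equation}
By (P2), it follows that $\ord_{D'_l}\Theta_\ba\ge(\zeta'_l)^\trop(\ba)$. This gives the inequality $\ge$ in the theorem.

Conversely, let $f=\sum\kappa_\ba\Theta_\ba$, and let $\tilde f$ be its pullback to $C^v\cap\Omega_w$. For all large $n$, we have $e_{n\rho}\tilde f\in\C[C^v]$. Restricting to $X^\circ$ shows that the coefficient of $\phi_{c(n)}$ in this function is $\pm\kappa_\ba$. If $\kappa_\ba\ne0$, then (P2) and \eqref{adapted2} give
\[\ord_{D'_l}f=o'_l(\tilde f)\le o'_l(\widetilde\Theta_{\ba,n}).\]
Letting $n\to\infty$ and using \eqref{limit}, we obtain the inequality $\le$.
\end{proof}

Propositions \ref{first} and \ref{second} complete the proof of Theorem \ref{main}.

\section{Applications}

\subsection{Explicit forms of Newton-Okounkov convex bodies}

\begin{cor}
Let $Y$ be $X$ or $Z$.
\begin{enumerate}
\item The polytopes $\Delta_\bi(D)$ are the slices of the rational polyhedral cone
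\[\{((n_E),\ba)\mid n_E+\mathbf d\cdot\ba\ge0\text{ for all }E\text{ and all exponents }\mathbf d\text{ of }\zeta_E\}.\]
\item Every semigroup $S(Y,D)$ is finitely generated and saturated. If $D$ is very ample, then $Y$ degenerates to the normal toric variety of $\Delta_\bi(D)$.
\item The anticanonical polytope $\Delta_\bi(-K_X)$ is polar dual to the convex hull of the exponents of the $\zeta_E$, where $E$ runs over the boundary divisors of $X$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) restates the definition. Part (2) follows from \eqref{semigroup}, Gordan's lemma, and \cite[Theorem 1]{A} (see also \cite[Corollary 3.14]{HK}). For part (3), the sum of the boundary divisors of $X$ is anticanonical (\cite[Theorem 4.2.1]{Br}), so the inequalities are $\mathbf d\cdot\ba\ge-1$.
\end{proof}

\subsection{Examples}

\begin{ex}
Let $G=SL_3$, $w=w_0$ and $\bi=(1,2,1)$. For $v=e$, the recursion \eqref{rec1} gives
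\begin{gather*}
\zeta_3=p_3,\qquad\zeta_2=p_2,\qquad\zeta_1=p_1+p_2/p_3,\\
\chi_1(u_0)=1/p_1,\qquad\chi_2(u_0)=1/p_3+p_1/p_2.
\end{gather*}
The last two functions are the $\zeta_E$ for $E=X^{s_1}$ and $E=X^{s_2}$. We recover the polytope
\[0\le a_1\le\lambda_1,\qquad0\le a_3\le\lambda_2,\qquad a_3\le a_2\le a_1+\lambda_2\]
of \cite[Section 5.2]{FN}. In it, the surface $X^{s_2}$ corresponds to the union of the two facets $a_3=\lambda_2$ and $a_2=a_1+\lambda_2$.

For $v=s_2$ and $\bj=(1,2)$, we have $J=\{1,3\}$ and
\[\zeta_3=p_3,\qquad\zeta_2=0,\qquad\zeta_1=p_1,\qquad\zeta'_1=1/p_1,\qquad\zeta'_2=1/(p_1p_3).\]
Here $D_2$ is empty. We obtain the single polygon $0\le a_1\le\lambda_1$, $a_3\ge0$, $a_1+a_3\le\lambda_1+\lambda_2$.
\end{ex}

\begin{ex}
Let $G=Sp_4$ with $\langle\alpha_2,h_1\rangle=-2$. Take $v=s_2$, $w=w_0$, $\bi=(2,1,2,1)$ and $\bj=(1,2,1)$. Then $J=\{1,3,4\}$, and
\begin{gather*}
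\zeta_4=p_4,\qquad\zeta_3=p_3,\qquad\zeta_2=\frac{p_3}{p_4},\qquad\zeta_1=p_1+\frac{p_3}{p_4^2},\\
\zeta'_1=\frac1{p_1},\qquad\zeta'_2=\frac1{p_1p_4},\qquad\zeta'_3=\frac1{p_3}+\frac1{p_1p_4^2}.
\end{gather*}
The boundary divisors of the threefold $X$ are $D_1,D_4,D'_1,D'_3$. For $D=nD'_1+n'D'_3$, the polytope $\Delta_\bi(D)$ is given by
\[0\le a_1\le n,\qquad0\le2a_4\le a_3\le n',\qquad a_1+2a_4\le n'.\]
The line bundle $\cL_\lambda$ corresponds to $(n,n')=(\lambda_1,\lambda_1+2\lambda_2)$. For $\lambda=\varpi_1$, the four lattice points give the sections $1$, $t_3$, $t_1+t_3t_4$ and $t_1t_3$.

The Weil divisor $D'_3$ does not come from any weight. Its polytope is the triangle with vertices $(a_1,a_3,a_4)=(0,0,0),(0,1,0),(0,1,\frac12)$, and its sections are spanned by $1$ and $t_3$.
\end{ex}

\begin{thebibliography}{CGGLSS}
\bibitem[A]{A} D. Anderson, Okounkov bodies and toric degenerations, Math. Ann. 356 (2013).
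\bibitem[BK]{BK} A. Berenstein and D. Kazhdan, Geometric and unipotent crystals II, Contemp. Math. 433 (2007).
\bibitem[BZ]{BZ} A. Berenstein and A. Zelevinsky, Tensor product multiplicities, canonical bases and totally positive varieties, Invent. Math. 143 (2001).
\bibitem[Bi]{Bi} Y. Bi, Monoidal categories associated with Kac-Moody open Richardson varieties in symmetric type, arXiv:2606.05184.
\bibitem[BCM]{BCM} N. C. Bonala, O. Clarke and F. Mohammadi, Standard monomial theory and toric degenerations of Richardson varieties in flag varieties, arXiv:2103.16197.
\bibitem[Br]{Br} M. Brion, Lectures on the geometry of flag varieties, in: Topics in Cohomological Studies of Algebraic Varieties, Birkh\"auser, 2005.
\bibitem[BL]{BL} M. Brion and V. Lakshmibai, A geometric approach to standard monomial theory, Represent. Theory 7 (2003).
\bibitem[C]{C} R. Casals, Algebraic and geometric aspects of Demazure weaves, arXiv:2611.17155.
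\bibitem[CGGLSS]{CGGLSS} R. Casals, E. Gorsky, M. Gorsky, I. Le, L. Shen and J. Simental, Cluster structures on braid varieties, J. Amer. Math. Soc. 38 (2025).
\bibitem[CMMM]{CMMM} M.-W. Cheung, T. Magee, T. Mandel and G. Muller, Valuative independence and cluster theta reciprocity, arXiv:2505.09585.
\bibitem[E]{E} L. Escobar, Brick manifolds and toric varieties of brick polytopes, Electron. J. Combin. 23 (2016).
\bibitem[F]{F} N. Fujita, Semi-toric degenerations of Richardson varieties arising from cluster structures on flag varieties, arXiv:2110.12731.
\bibitem[FN]{FN} N. Fujita and S. Naito, Newton-Okounkov convex bodies of Schubert varieties and polyhedral realizations of crystal bases, arXiv:1603.01346.
\bibitem[FO1]{FO1} N. Fujita and H. Oya, A comparison of Newton-Okounkov polytopes of Schubert varieties, arXiv:1610.08783.
\bibitem[FO2]{FO2} N. Fujita and H. Oya, Newton-Okounkov polytopes of Schubert varieties arising from cluster structures, arXiv:2002.09912.
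\bibitem[GLSS]{GLSS} P. Galashin, T. Lam and M. Sherman-Bennett, Braid variety cluster structures, II: general type, preprint (2023); part I with D. Speyer.
\bibitem[GS]{GS} A. Goncharov and L. Shen, Geometry of canonical bases and mirror symmetry, Invent. Math. 202 (2015).
\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel and M. Kontsevich, Canonical bases for cluster algebras, J. Amer. Math. Soc. 31 (2018).
\bibitem[HK]{HK} M. Harada and K. Kaveh, Integrable systems, toric degenerations and Okounkov bodies, Invent. Math. 202 (2015).
\bibitem[Kas1]{Kas1} M. Kashiwara, On crystal bases of the $q$-analogue of universal enveloping algebras, Duke Math. J. 63 (1991).
\bibitem[Kas2]{Kas2} M. Kashiwara, The crystal base and Littelmann's refined Demazure character formula, Duke Math. J. 71 (1993).
\bibitem[KKOP]{KKOP} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, Monoidal categories associated with strata of flag manifolds, Adv. Math. 328 (2018).
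\bibitem[Kav]{Kav} K. Kaveh, Crystal bases and Newton-Okounkov bodies, Duke Math. J. 164 (2015).
\bibitem[KK]{KK} K. Kaveh and A. G. Khovanskii, Newton-Okounkov bodies, semigroups of integral points, graded algebras and intersection theory, Ann. of Math. 176 (2012).
\bibitem[LM]{LM} R. Lazarsfeld and M. Musta\c t\u a, Convex bodies associated to linear series, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).
\bibitem[L1]{L1} G. Lusztig, Introduction to Quantum Groups, Birkh\"auser, 1993.
\bibitem[L2]{L2} G. Lusztig, Total positivity in reductive groups, in: Lie Theory and Geometry, Birkh\"auser, 1994.
\bibitem[L3]{L3} G. Lusztig, Braid group action and canonical bases, Adv. Math. 122 (1996).
\bibitem[MR]{MR} R. J. Marsh and K. Rietsch, Parametrizations of flag varieties, Represent. Theory 8 (2004).
\bibitem[MG]{MG} S. Morier-Genoud, Geometric lifting of the canonical basis and semitoric degenerations of Richardson varieties, Trans. Amer. Math. Soc. 360 (2008).
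\bibitem[RW1]{RW1} K. Rietsch and L. Williams, Newton-Okounkov bodies, cluster duality, and mirror symmetry for Grassmannians, Duke Math. J. 168 (2019).
\bibitem[RW2]{RW2} K. Rietsch and L. Williams, A superpotential for Grassmannian Schubert varieties, preprint (2024).
\bibitem[S]{S} Y. Saito, PBW basis of quantized universal enveloping algebras, Publ. Res. Inst. Math. Sci. 30 (1994).
\end{thebibliography}

\end{document}
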